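\documentclass[reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand\E{{\mathbb E}}
\renewcommand\Pr{{\mathbb P}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\tO{\widetilde{O}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title{On the upper tail for holes in random point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
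\maketitle

\begin{abstract}
In 1987, B\'ar\'any and F\"uredi showed that $n$ random points in a $d$-dimensional convex body span only $O(n^d)$ empty simplices on average.
The expected number of $k$-holes (empty convex polytopes with $k$ vertices) is by now well understood, but the tails of their number~$X$ have remained open, even for triangles in the plane.
In this paper we determine $\log\Pr(X\ge(1+\eps)\E X)$ up to a factor $1+o(1)$, for all $d\ge2$, all $k\ge d+1$ and all convex bodies.
For example, for empty triangles this probability equals $\exp(-(4\sqrt{\eps}+o(1))\sqrt n\log n)$.

We also treat a wide range of other deviations, show that they force many points into one ball of radius~$n^{-1+o(1)}$, and prove that the lower tail is much lighter.
The proofs combine a deletion argument with a geometric analysis of the deleted points.
\end{abstract}

\section{Introduction}\label{sec:intro}
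Empty convex polygons are classical objects of discrete geometry.
Given a finite set $P\subset\RR^d$ in general position and $k\ge d+1$, a \emph{$k$-hole} is a $k$-element subset of~$P$ in convex position whose convex hull has no point of~$P$ in its interior.
Their study goes back to Erd\H{o}s~\cite{Erdos}, and random point sets have played a central role in it since B\'ar\'any and F\"uredi~\cite{BF} used them to construct sets with few empty simplices.
Throughout, $P$ consists of $n$ independent uniform points in a fixed convex body $K\subset\RR^d$ of volume one, $X$ is the number of $k$-holes of~$P$, and $\mu=\E X$.

The \emph{expectation} has received considerable attention.
B\'ar\'any and F\"uredi proved $\mu=O(n^d)$ for $k=d+1$.
Valtr~\cite{Valtr} showed that the expected number of empty triangles in the plane is at most~$2n^2$, and Reitzner and Temesvari~\cite{RT} proved that this is asymptotically tight.
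Balko, Scheucher and Valtr~\cite{BSV1,BSV2} then established that
\begin{equation}\label{eq:mean}
\mu=\Theta(n^d)\qquad\text{for all fixed $d\ge2$ and $k\ge d+1$.}
\end{equation}
There is also work on the largest hole~\cite{BGS}, and on the largest number of empty simplices with a common face~\cite{BMR,RT}.
For the \emph{tails} of~$X$, however, we know of no exponential bound, even when $d=2$ and $k=3$.
The usual tools meet three obstacles.
First, $X$ is not monotone, since a new point both creates and destroys holes.
Second, $X$ is not local, since a typical hole is a thin polytope whose diameter is of order one.
Third, a single point can belong to $\binom{n-1}{k-1}$ holes, which is at least of the order of~$\mu$.

In this paper we solve the upper tail problem for~$X$, including the leading constant in the exponent.
Results of this precision are known for a number of other counts, such as cliques in binomial random graphs~\cite{HMS}.
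The closest precedent in a geometric setting is due to Chatterjee and Harel~\cite{CH}, who showed that an excess of edges in a random geometric graph is caused by a cluster of points in one small ball (see also~\cite{HW} for other spatial networks).
For holes a cluster is again responsible, but two new effects appear.
The cluster acts at long range, forming holes with almost all other points, and it must have a special internal shape, which changes the constant.

\subsection{Main results}\label{sec:results}
Our estimates involve the parameter
\[
r=k-d+1\ge2 .
\]

\begin{theorem}[Upper tail for holes]\label{thm:main}
Fix $d\ge2$, $k\ge d+1$, a convex body $K\subset\RR^d$ of volume one, and $\eps>0$. Then, as $n\to\infty$,
\begin{equation}\label{eq:main}
-\log\Pr\bigl(X\ge(1+\eps)\mu\bigr)=(1+o(1))\Bigl(d-1+\frac{d}{(d-1)r}\Bigr)\Bigl(\frac{r!\,(d-1)!\,\eps\mu}{n^{d-1}}\Bigr)^{1/r}\log n .
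\end{equation}
In particular, $\Pr(X\ge(1+\eps)\mu)=\exp(-\Theta(n^{1/r}\log n))$.
\end{theorem}

Informally, the formula arises as follows.
Place $m$ points in a ball of radius about~$1/n$ near the boundary of~$K$, close to a convex surface which bends towards the bulk of~$K$.
Then most choices of $r$ of these points and $d-1$ other points give a hole.
To create $t$ additional holes we should therefore define $m$ by
\begin{equation}\label{eq:m}
t=\frac{m^r}{r!}\cdot\frac{n^{d-1}}{(d-1)!}.
\end{equation}
It is not necessary to put the $m$ points in convex position.
It suffices to arrange them as a few flat $(d-1)$-dimensional grids, with each point accurate to a fraction of the grid spacing $n^{-1}m^{-1/(d-1)}$.
This costs a factor of about $n(n^{-1}m^{-1/(d-1)})^d=e^{-\ell}$ per point, where
\begin{equation}\label{eq:ell}
\ell=(d-1)\log n+\frac{d}{d-1}\log m .
\end{equation}
The main work of this paper is to prove that there is no cheaper way.

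\subsubsection{Examples in the plane and in space}
\begin{example}\label{ex:tri}
For \emph{empty triangles} in the plane we have $\mu=(2+o(1))n^2$ by~\cite{RT}. So, for every~$K$,
\[
\Pr\bigl(X\ge(1+\eps)\mu\bigr)=\exp\Bigl(-\bigl(4\sqrt\eps+o(1)\bigr)\sqrt n\log n\Bigr).
\]
\end{example}
\begin{example}
For \emph{empty convex quadrilaterals} we have $\mu=(10-2\pi^2/3+o(1))n^2$ by~\cite{BSV2}. So, for every~$K$,
\[
\Pr\bigl(X\ge(1+\eps)\mu\bigr)=\exp\Bigl(-\bigl(\tfrac53+o(1)\bigr)\bigl((60-4\pi^2)\eps n\bigr)^{1/3}\log n\Bigr).
\]
\end{example}
\begin{example}
For \emph{empty simplices} we have $r=2$, so the exponent has order $\sqrt n\log n$ in every dimension. For tetrahedra in~$\RR^3$ it is asymptotic to $\frac{11}{2}\sqrt{\eps\mu/n^2}\,\log n$.
\end{example}

\subsubsection{Other deviations, localization, and the lower tail}
Theorem~\ref{thm:main} is the case $t=\eps\mu$ of the next result, which covers polynomially small relative deviations as well as deviations almost as large as the trivial bound~$n^k$.
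In the rest of the paper $d$, $k$ and~$K$ are fixed.

\begin{theorem}[General deviations]\label{thm:general}
Fix $\xi>0$. Given $t=t(n)>0$, define $m$ and~$\ell$ by \eqref{eq:m} and~\eqref{eq:ell}. If
\begin{equation}\label{eq:range}
n^{1/(2r-1)+\xi}\le m\le n^{1-\xi},
\end{equation}
then $\Pr(X\ge\mu+t)=\exp(-(1+o(1))m\ell)$.
\end{theorem}

The cluster described above is in fact present in almost all point sets with too many holes.

\begin{theorem}[Localization]\label{thm:local}
Assume~\eqref{eq:range}, and fix $\eps\in(0,1)$. Conditioned on $X\ge\mu+t$, with probability $1-o(1)$ some ball of radius $n^{-1+\eps}$ contains at least $(1-\eps)m$ points of~$P$.
\end{theorem}

Our arguments also give a sub-Gaussian bound in the other direction.

\begin{theorem}[Lower tail]\label{thm:lower}
There is $C>0$ such that, for all large~$n$ and all $t\ge2$,
\[
\Pr(X\le\mu-t)\le\exp\Bigl(-\frac{t^2}{n^{2d-1}(\log n)^C}\Bigr).
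\]
\end{theorem}

For $t=\eps\mu$ this is $\exp(-n^{1-o(1)})$, so the two tails are very different.
We do not claim that Theorem~\ref{thm:lower} is sharp.
We also leave open the upper tail below the range~\eqref{eq:range}, whose lower end is essentially the point where $t^2/n^{2d-1}$ drops below~$m$.

\subsection{Outline of the proof}\label{sec:outline}
The upper bound has a deterministic and a probabilistic part.
The \emph{deterministic part} assumes that a few good events hold, and proceeds in three steps.

First, we delete a maximal disjoint family of `clumps', that is, of subsets with too many points for the volume of their convex hull.
The deleted set~$B$ has at most about $m\log^2n$ points, and what remains is evenly spread over all convex sets.
The holes of small volume with no vertex in~$B$ are bounded by a statistic~$F$, defined as a maximum over \emph{all} evenly spread subsets of~$P$.
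Unlike~$X$, this statistic has small bounded differences.
Second, we discard the holes of large volume: these are pinned down by a small auxiliary set which pierces all large empty convex sets.
Third, we show that almost all remaining holes have exactly $r$ vertices in~$B$, and that each such vertex is the apex of a fairly wide empty cone.
These apexes lie on few Lipschitz hypersurfaces, and hence in only $o(m)$ cubes of side about~$n^{-1}m^{-1/(d-1)}$.

In the \emph{probabilistic part} we show that the good events fail with negligible probability.
It then remains to bound the probability that $o(m)$ such cubes contain about $m$ points.
As there are far fewer cubes than points, a union bound over the cubes does not affect the leading constant.

The first step uses two techniques of Warnke~\cite{AP,log} for random induced subhypergraphs: deleting a maximal matching of overloaded configurations, whose size is controlled by disjoint occurrence, and estimating a maximum over all substructures of bounded degree without a union bound.
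These have roots in~\cite{ET,UT}.
The second step uses the random sampling construction of $\eps$-nets~\cite{HWnet}.
Confining a thin polytope to a prism over a largest facet, as in Lemma~\ref{lem:prism} below, is a standard device for bounding~$\mu$, see~\cite{BF,BSV1}.
The observation that points which are very close together lie in many empty simplices is from~\cite{BMR}, see also~\cite{RT}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects some probabilistic and geometric tools.
Section~\ref{sec:core} contains the core arguments behind the upper bound, as well as the proof of Theorem~\ref{thm:lower}.
In Section~\ref{sec:construction} we construct the cluster that gives the matching lower bound, and in Section~\ref{sec:proofs} we deduce Theorems~\ref{thm:main}, \ref{thm:general} and~\ref{thm:local}.

\section{Preliminaries}\label{sec:prelim}
We always assume that $n$ is sufficiently large, and we ignore the null event that $P=\{x_1,\dots,x_n\}$ is not in general position.
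Implicit constants may depend on $d,k,K$ and on other fixed parameters such as $\xi,\gamma,\eps$.
The notation $\tO(\cdot)$ also hides a fixed power of~$\log n$.
We write $D(a,\rho)$ for the closed ball of radius~$\rho$ around~$a$.

\subsection{Two tail inequalities}
If $Z$ is binomial and $s\ge\E Z$, then the Chernoff bound gives
\begin{equation}\label{eq:chernoff}
\Pr(Z\ge s)\le(e\,\E Z/s)^s .
\end{equation}
We also use the bounded differences inequality~\cite{McD}: if $F$ is a function of $n$ independent variables which changes by at most~$c$ when one variable is changed, then for all $s>0$ we have
\begin{equation}\label{eq:mcd}
\max\bigl\{\Pr(F\ge\E F+s),\ \Pr(F\le\E F-s)\bigr\}\le\exp\bigl(-2s^2/(nc^2)\bigr).
\end{equation}

\subsection{Two enclosure lemmas}
Both lemmas place a set inside a box of comparable volume that is determined by a few of its points.

\begin{lemma}[Largest simplex]\label{lem:simplex}
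Let $G\subset\RR^d$ be compact with $\vol(\conv G)>0$, and let $T$ be a simplex of maximum volume with vertices in~$G$. Then $G$ lies in a parallelepiped of volume $2^dd!\vol(T)$ which depends only on the ordered vertices of~$T$.
\end{lemma}
\begin{proof}
Let $p_0,\dots,p_d$ be the vertices, and write $y\in G$ as $p_0+\sum_{i\ge1}\alpha_i(p_i-p_0)$. Replacing $p_i$ by~$y$ multiplies the volume by~$|\alpha_i|$, so $|\alpha_i|\le1$.
\end{proof}

For a $d$-tuple $p=(p_0,\dots,p_{d-1})$ of points, let $\area(p)$ be the $(d-1)$-dimensional volume of its convex hull. Thus $\area(p)=|\Phi(p)|/(d-1)!$, where
\[
\Phi(p)=(p_1-p_0)\wedge\dots\wedge(p_{d-1}-p_0)
\]
is affine in each of the $d$ points.
If $\area(p)>0$, then every $y\in\RR^d$ can be written uniquely as $y=p_0+\sum_{i\ge1}\alpha_i(p_i-p_0)+y^\perp$ with $y^\perp$ orthogonal to~$\aff(p)$. We define the \emph{prism}
\[
\Pi(p,v)=\bigl\{y:\ |\alpha_1|,\dots,|\alpha_{d-1}|\le2d\ \text{ and }\ |y^\perp|\le dv/\area(p)\bigr\}.
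\]
It is convex, and its volume is $2\,d!\,(4d)^{d-1}v=O(v)$.

\begin{lemma}[Prisms]\label{lem:prism}
Let $G\subset\RR^d$ satisfy $\vol(\conv G)\le v$, and let $p\in G^d$ have positive area. Suppose that replacing any one of $p_1,\dots,p_{d-1}$ by a point of~$G$ increases the area by a factor of at most~$2d$. Then $G\subseteq\Pi(p,v)$.
\end{lemma}
\begin{proof}
Let $y\in G$. Replacing $p_i$ by~$y$ gives area at least $|\alpha_i|\area(p)$, and the simplex spanned by $p$ and~$y$ has volume $|y^\perp|\area(p)/d\le v$.
\end{proof}

\section{Core arguments: the upper bound}\label{sec:core}
The main results of this section are Theorem~\ref{thm:det}, which bounds $X$ deterministically on some good events, and Theorem~\ref{thm:prob}, which supplies the required probabilities.
We state them in Section~\ref{sec:overview}, after introducing the truncated count~$F$.

\subsection{Thin sets and the truncated count}\label{sec:thin}
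Set $L=\lceil(\log n)^2\rceil$. We call a hole \emph{small} if its convex hull has volume at most~$L/n$, and \emph{large} otherwise.

\begin{definition}[Clumps and thin sets]
A \emph{clump} is a family of $L$ points whose convex hull has volume at most~$1/n$. A family of at most $n$ points in~$K$ is \emph{thin} if it contains no clump. Repeated points are counted with multiplicity.
\end{definition}

Cutting by parallel hyperplanes into pieces of volume at most~$1/n$, we see that a thin family has at most
\begin{equation}\label{eq:thin}
L\bigl(1+n\vol(G\cap K)\bigr)
\end{equation}
points in any convex set~$G$. The next lemma shows that $P$ can almost always be made thin by a few deletions.

\begin{lemma}[Deleting clumps]\label{lem:delete}
The set $P$ is thin with probability at least $1-e^{-L}$. Moreover, for every $M>0$, with probability at least $1-e^{-M}$ there is $B\subseteq P$ such that $|B|\le M$ and $P\setminus B$ is thin.
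\end{lemma}
\begin{proof}
By Lemma~\ref{lem:simplex}, a clump has $d+1$ points which determine a set of volume $O(1/n)$ containing the other $L-d-1$ points. So the expected number of clumps in~$P$ is at most
\[
n^{d+1}\binom{n}{L-d-1}\bigl(O(1/n)\bigr)^{L-d-1}\le\frac{n^{d+1}e^{O(L)}}{(L-d-1)!}\le e^{-L},
\]
which gives the first claim.
Now let $B$ be the union of a maximal collection of pairwise disjoint clumps. Then $P\setminus B$ is thin.
If $|B|>M$, then $P$ contains $N=\lceil M/L\rceil$ disjoint clumps.
Disjoint index sets form clumps independently, so the expected number of $N$-tuples of disjoint clumps is at most $e^{-LN}\le e^{-M}$.
\end{proof}

In a thin family no location is involved in too many polytopes of small volume.

\begin{lemma}[Degree bound]\label{lem:degree}
There is $\Lambda=\tO(n^{d-1})$ with the following property. For every thin family, every $a\in K$ and every $d\le j\le k$, at most $\Lambda$ subfamilies $J$ of size~$j$ satisfy $0<\vol(\conv(J\cup\{a\}))\le2L/n$.
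\end{lemma}
\begin{proof}
Put $p_0=a$, and choose $p_1,\dots,p_{d-1}\in J$ to maximize $\area(p)$, which is then positive. Lemma~\ref{lem:prism} gives $J\subseteq\Pi(p,2L/n)$. There are at most $n^{d-1}$ choices for~$p$, and by~\eqref{eq:thin} there are $O(L^2)$ choices for each other member of~$J$.
\end{proof}

For $x\in K^n$, say that a $k$-set $J\subseteq[n]$ indexes a hole if the points $(x_j)_{j\in J}$ are the $k$ vertices of a $d$-dimensional polytope with no $x_i$, $i\in[n]$, in its interior. Define the \emph{truncated count}
\begin{equation}\label{eq:F}
F(x)=\max_{I\subseteq[n]:\ (x_i)_{i\in I}\text{ thin}}\bigl|\{J\subseteq I:\ J\text{ indexes a small hole}\}\bigr|,
\end{equation}
and write $F=F(x_1,\dots,x_n)$. Note that the vertices come from~$I$, whereas emptiness refers to all $n$ points. Clearly $F\le X$.

\begin{lemma}[Concentration of the truncated count]\label{lem:F}
With probability $1-o(n^{-k})$ the set $P$ is thin and has no large hole. Furthermore, $\mu-1\le\E F\le\mu$, and for all $s>0$ we have
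\begin{equation}\label{eq:Fconc}
\max\bigl\{\Pr(F\ge\E F+s),\ \Pr(F\le\E F-s)\bigr\}\le\exp\bigl(-s^2/(2n\Lambda^2)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The expected number of large holes is at most $n^k(1-L/n)^{n-k}\le n^ke^{-L/2}$. Together with Lemma~\ref{lem:delete} this proves the first claim. On that event $F=X$, and always $0\le X-F\le n^k$, so $\mu-1\le\E F\le\mu$.

Let $x,x'\in K^n$ differ only in coordinate~$i$, and let $I$ attain the maximum for~$x$. Then $I\setminus\{i\}$ is admissible for~$x'$.
A set $J\subseteq I$ which indexes a small hole of~$x$ is still counted for~$x'$, unless $i\in J$ or $x_i'$ lies inside the hole.
By Lemma~\ref{lem:degree}, applied with $(a,j)=(x_i,k-1)$ and $(a,j)=(x'_i,k)$, there are at most $2\Lambda$ exceptions.
By symmetry $|F(x)-F(x')|\le2\Lambda$, and~\eqref{eq:mcd} gives~\eqref{eq:Fconc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
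If $X\le\mu-t$ with $t\ge2$, then $F\le\E F-t/2$. Now apply~\eqref{eq:Fconc}.
\end{proof}

\subsection{Overview: good events and main estimates}\label{sec:overview}
For the rest of Section~\ref{sec:core} we assume~\eqref{eq:range}. Let $\kappa=2d^2+3$ and $C_0=2d^2+2\kappa$, and fix any constant~$\gamma$ with $0<\gamma\le\min\{\xi,1/(2rC_0)\}$. Set
\begin{equation}\label{eq:param}
M=mL,\qquad \eta=n^{-\gamma},\qquad\theta=\eta^d,\qquad\delta=\frac1{n\theta},\qquad\sigma=\frac{\delta}{\theta}\,(m\eta^\kappa)^{-1/(d-1)} .
\end{equation}
The reader may think of $\eta$ and~$\theta$ as almost constant, so that $\delta$ is the diameter of the cluster and $\sigma$ its grid spacing. Our assumptions give
\begin{equation}\label{eq:paramfacts}
m\eta^\kappa\ge1,\qquad\delta\le\eta,\qquad\sigma\ge n^{-2},\qquad n\sigma^d\le e^{-\ell}n^{C_0\gamma},\qquad\log n\le\ell\le(d+1)\log n .
\end{equation}
A \emph{cell} is a cube $\sigma(z+[0,1)^d)$ with $z\in\ZZ^d$.
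A \emph{gap} is an open convex subset of~$K$ that contains no point of~$P$.
Let $c_0=(4d)^{-d}$, and let $\cV$ be the set of all numbers $2^iL\le n$ with $i\ge0$ an integer. We consider three good events.
\begin{enumerate}
\item[$\cE_1$:] There is $B\subseteq P$ such that $|B|\le M$ and $P\setminus B$ is thin.
\item[$\cE_2$:] For every $V\in\cV$ there is $Q_V\subset K$ with $|Q_V|\le ML^2/V$ which meets every gap of volume at least~$c_0V/n$.
\item[$\cE_3$:] $F\le\mu+t/\log n$.
\end{enumerate}
For a finite set~$R$, let $N_\delta(R)$ be the number of its $r$-element subsets of diameter at most~$\delta$.

\begin{theorem}[Deterministic decomposition]\label{thm:det}
If $\cE_1$ and $\cE_2$ hold, then there is a set $R\subseteq P$, covered by at most $\eta m$ cells, such that
\begin{equation}\label{eq:det}
X\le F+N_\delta(R)\,\frac{n^{d-1}}{(d-1)!}+\tO(\eta t).
\end{equation}
\end{theorem}

\begin{theorem}[Probabilistic estimates]\label{thm:prob}
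Let $Y$ be the largest number of points of~$P$ in a union of at most $\eta m$ cells. Then
\begin{align}
\Pr(\neg\cE_1)+\Pr(\neg\cE_2)+\Pr(\neg\cE_3)&\le e^{-2m\ell},\label{eq:good}\\
\Pr(Y\ge s)&\le e^{-(1-C_0\gamma)s\ell}\qquad\text{for all }m/2\le s\le2m.\label{eq:Y}
\end{align}
\end{theorem}

\subsection{Deterministic decomposition}\label{sec:det}
In this subsection we prove Theorem~\ref{thm:det}. Fix $B$ and the sets $Q_V$ as in $\cE_1$ and~$\cE_2$, and put $P'=P\setminus B$. The \emph{type} of a hole is its number of vertices in~$B$.
Since $t=\Theta(m^rn^{d-1})$, $M\le n$ and $m\le\eta n$, the number of holes of type larger than~$r$ is at most
\begin{equation}\label{eq:hightype}
\sum_{r<j\le k}M^jn^{k-j}=\tO(m^{r+1}n^{d-2})=\tO(\eta t).
\end{equation}

\subsubsection{Large holes}
The idea is that a large hole is determined, up to a bounded enlargement, by its approximate volume and a few points of~$Q_V$. One of these points can be traded for a vertex in~$B$, and this saving is what makes the count small enough.

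\begin{lemma}[Large holes are rare]\label{lem:large}
There are $\tO(m^k)=\tO(\eta t)$ large holes of type at most~$r$.
\end{lemma}
\begin{proof}
Since $|\cV|=O(\log n)$, it suffices to fix $V\in\cV$ and to count the holes~$H$ for which $G=\conv H$ has volume in $(V/n,2V/n]$.

Let $p\in G^d$ have maximum area, and let $\lambda=1/(4d)$.
Each set $(1-\lambda)p_i+\lambda\inte G$ lies in $\inte G$, so it is a gap of volume at least~$c_0V/n$.
It therefore contains a point $q_i=(1-\lambda)p_i+\lambda y_i$ of~$Q_V$, with $y_i\in G$.
As $\Phi$ is affine in each point, $\Phi(q)$ is a convex combination of values of~$\Phi$ on~$G^d$, in which $\Phi(p)$ has weight $(1-\lambda)^d\ge3/4$.
By maximality of~$p$ it follows that $\area(q)\ge\area(p)/2$.

Now let $a\in G$ be arbitrary. The orthogonal projection of~$a$ onto $\aff(q)$ has a barycentric coordinate that is at least~$1/d$. Replacing the corresponding~$q_i$ by~$a$ gives a tuple~$q^a$ with $\area(q^a)\ge\area(p)/(2d)$. Lemma~\ref{lem:prism} thus yields
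\[
G\subseteq\Pi(q,2V/n)\qquad\text{and}\qquad G\subseteq\Pi(q^a,2V/n).
\]
By~\eqref{eq:thin}, each such prism contains $\tO(V)$ points of~$P'$.
Recall that $|Q_V|=\tO(m/V)$. If there is any hole to count, then $Q_V\ne\emptyset$, so that $V=\tO(m)$.

For holes of type~$0$ we choose $q$ and then the $k$ vertices, in $\tO((m/V)^dV^k)=\tO(m^k)$ ways.
For holes of type $1\le j\le r$ we first choose the $j$ vertices in~$B$, and call one of them~$a$. We then choose the $d-1$ other points of~$q^a$, and finally the $k-j$ vertices in~$P'$. The number of choices is
\[
\tO\bigl(m^j(m/V)^{d-1}V^{k-j}\bigr)=\tO\bigl(m^{j+d-1}V^{r-j}\bigr)=\tO(m^k).
\]
Finally, $m^k=m^rm^{d-1}\le\eta m^rn^{d-1}$.
\end{proof}

\subsubsection{Small holes}
By~\eqref{eq:F} there are at most $F$ small holes of type~$0$.
For $1\le j<r$ we have $k-j\ge d$. Applying Lemma~\ref{lem:degree} to~$P'$, with $a$ one of the vertices in~$B$, we see that the number of small holes of these types is at most
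\begin{equation}\label{eq:lowtype}
\sum_{1\le j<r}M^j\Lambda=\tO(m^{r-1}n^{d-1})=\tO(\eta t).
\end{equation}
This leaves the small holes of type exactly~$r$. Write such a hole as $A\cup\{z_1,\dots,z_{d-1}\}$, where $A\subseteq B$ and the points $z_i\in P'$ are listed in the order of their indices.

\begin{definition}[Principal holes]
A small hole of type~$r$ is \emph{principal} if it has the following two properties.
\begin{enumerate}
\item[(a)] For all distinct $a,b\in A$ and all $1\le i\le d-1$, the point $z_i$ has distance at least~$\eta$ from $\aff(a,b,z_1,\dots,z_{i-1})$.
\item[(b)] For every $a\in A$, the ball $D(a,\max_{b\in A}|a-b|)$ contains more than $\eta m$ points of~$B$.
\end{enumerate}
Let $R$ be the union of the sets~$A$ over all principal holes.
\end{definition}

\begin{lemma}[Reduction to principal holes]\label{lem:principal}
All but $\tO(\eta t)$ small holes of type~$r$ are principal, and there are at most $N_\delta(R)n^{d-1}/(d-1)!$ principal holes.
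\end{lemma}
\begin{proof}
Suppose that (a) fails for some $a,b,i$. Given $A$, $a$, $b$ and the points $z_j$ with $j\ne i$, the point~$z_i$ lies within distance~$\eta$ of a fixed hyperplane. By~\eqref{eq:thin} there are $\tO(\eta n)$ choices for it. This accounts for $\tO(M^rn^{d-2}\cdot\eta n)=\tO(\eta t)$ holes.

Suppose that (b) fails at~$a$. The balls around~$a$ are nested, so $A$ lies in a fixed set of at most $\eta m$ points of~$B$ that depends only on~$a$. This accounts for at most $M(\eta m)^{r-1}n^{d-1}=\tO(\eta t)$ holes.

In a principal hole, (a) shows that the simplex spanned by $a,b,z_1,\dots,z_{d-1}$ has volume at least $|a-b|\eta^{d-1}/d!$. Since the hole is small, $|a-b|\le d!\,L/(n\eta^{d-1})\le\delta$. Hence $A$ is counted by~$N_\delta(R)$, and there are at most $\binom{n}{d-1}$ ways to complete it.
\end{proof}

\subsubsection{A covering argument based on empty cones}
So far we only know that $R$ splits into clusters of diameter about~$\delta$. The next lemma confines $R$ at the finer scale~$\sigma$, and it is the source of the second term in~\eqref{eq:ell}.

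\begin{lemma}[Covering by cells]\label{lem:cover}
The set $R$ is covered by at most $\eta m$ cells.
\end{lemma}
\begin{proof}
For each $a\in R$ fix a principal hole~$H$ with $a\in A$. Let $b\in A$ be farthest from~$a$, and put $\rho(a)=|a-b|\le\delta$.
Fix a set~$\cW$ of $O(\theta^{-d})$ points in~$D(0,1)$ such that every point of $D(0,1)$ is within distance~$\theta$ of~$\cW$.

We first find an empty cone at~$a$.
Let $T$ be the simplex spanned by~$0$ and the unit vectors in the directions $b-a,z_1-a,\dots,z_{d-1}-a$.
Since $|z_i-a|\ge\eta\ge\rho(a)$, we have $a+\rho(a)T\subseteq\conv H$.
By~(a), the volume of~$T$ is at least $(\eta/\diam K)^{d-1}/d!$, while its surface area is~$O(1)$. So its inradius is $\Omega(\eta^{d-1})$, which exceeds~$4\theta$.
Hence there is $w=w(a)\in\cW$ with $D(w,2\theta)\subseteq\inte T$. As $0\notin\inte T$, we have $|w|>2\theta$. Writing $u=w/|w|$, we claim that
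\begin{equation}\label{eq:cone}
a+\alpha u+y\notin P\qquad\text{whenever }y\perp u,\quad |y|\le\theta\alpha\quad\text{and}\quad0<\alpha\le\theta\rho(a).
\end{equation}
Indeed, for $\beta=\alpha/|w|\le\rho(a)$ we have $\alpha u+y=\beta(w+y/\beta)$ with $|y/\beta|\le\theta$. Therefore $a+\alpha u+y$ lies in $a+\beta\inte T\subseteq\inte\conv H$.

Next we split $R$ into few classes. Property~(b) has the following consequence, for any $s>0$:
\begin{equation}\label{eq:balls}
\text{the points $a\in R$ with $\rho(a)\le s$ are covered by at most $L/\eta$ balls of radius~$2s$.}
\end{equation}
To see this, take a maximal set of such points with mutual distances larger than~$2s$. The balls of radius~$s$ around them are disjoint, and each contains more than $\eta m$ of the at most $mL$ points of~$B$.

By~\eqref{eq:balls}, the points with $\rho(a)\le\sigma$ are covered by $O(L/\eta)$ cells.
Every other point of~$R$ satisfies $s<\rho(a)\le2s$ for one of $O(\log n)$ values $s=2^i\sigma\le\delta$.
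For each such~$s$, we use~\eqref{eq:balls} to partition the corresponding points into $O(L\eta^{-1}\theta^{-d})$ parts of diameter at most~$\theta s$, and then we subdivide according to~$w(a)$.
Altogether this gives $\tO(\eta^{-1}\theta^{-2d})=\tO(\eta^{-2d^2-1})$ classes.

Finally we cover one class, with parameters $s$ and $u=w/|w|$.
Let $a,a'$ be distinct points of it, labelled so that $a'-a=\alpha u+y$ with $\alpha\ge0$ and $y\perp u$.
Since $\alpha\le\theta s\le\theta\rho(a)$, we get $|y|>\theta\alpha$ from~\eqref{eq:cone} (for $\alpha=0$ this is trivial). Hence $|a-a'|\le2|y|/\theta$.
The projection of the class onto~$u^\perp$ has diameter at most~$\delta$, so it can be partitioned into
\[
O\bigl((\delta/(\theta\sigma))^{d-1}\bigr)=O(m\eta^\kappa)
\]
sets of diameter at most~$\theta\sigma$.
The part of the class above any one of these sets has diameter at most~$2\sigma$, and so it meets $O(1)$ cells.

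In total we have used $O(L/\eta)+\tO(m\eta^{\kappa-2d^2-1})=\tO(\eta^2m)$ cells, which is at most $\eta m$ for large~$n$.
\end{proof}

Theorem~\ref{thm:det} now follows by combining \eqref{eq:hightype} and~\eqref{eq:lowtype} with Lemmas~\ref{lem:large}--\ref{lem:cover} and the bound~$F$ for small holes of type~$0$.

\subsection{Probabilistic estimates}\label{sec:prob}
The only event that needs a new argument is~$\cE_2$. Long thin gaps may all cross each other, so it is not enough to consider disjoint ones. Instead we select gaps which each contribute enough new volume.

\begin{lemma}[Piercing the gaps]\label{lem:net}
We have $\Pr(\neg\cE_2)\le ne^{-M}$.
\end{lemma}
\begin{proof}
Fix $V\in\cV$. For a small constant $c_1>0$, let $\cS$ be the family of all simplices in~$K$ with vertices in $n^{-2}\ZZ^d$ and volume in $[c_1V/n,V/n]$. Note that $|\cS|=n^{O(1)}$.

We claim that every gap of volume at least $c_0V/n$ contains a member of~$\cS$.
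Such a gap contains a compact convex set of volume $c_0V/(2n)$, and hence, by Lemma~\ref{lem:simplex}, a simplex~$T$ of volume $\Theta(V/n)$ and at most~$V/n$.
The facets of~$T$ have area $O(1)$, so all its heights are $\Omega(1/n)$.
Shrink $T$ by a factor of two about its centroid, and round the vertices to $n^{-2}\ZZ^d$.
Rounding changes their barycentric coordinates with respect to~$T$ by $O(1/n)$.
The resulting simplex thus lies in~$T$ and has volume $(2^{-d}+o(1))\vol(T)$, which proves the claim for suitable~$c_1$.

Choose simplices $S_1,S_2,\ldots\in\cS$ disjoint from~$P$, for as long as possible, such that each has volume at least $c_1V/(2n)$ outside the union of its predecessors. Suppose that this stops after $\nu$ steps, and let $N=\lceil4M/(c_1V)\rceil$.
If $\nu\ge N$, then $P$ avoids a union of $N$ members of~$\cS$ of volume at least $c_1NV/(2n)$. Since $V\ge(\log n)^2$, we obtain
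\[
\Pr(\nu\ge N)\le|\cS|^Ne^{-c_1NV/2}\le e^{-c_1NV/4}\le e^{-M}.
\]

Assume now that $\nu<N$, so that $\nu<4M/(c_1V)$. If $\nu=0$, then there is no gap to pierce and we take $Q_V=\emptyset$.
Otherwise let $W=S_1\cup\dots\cup S_\nu$, which has volume at most $\nu V/n$.
Since the process has stopped, every $S\in\cS$ disjoint from~$P$ satisfies
\[
\vol(S\cap W)\ge\frac{c_1V}{2n}\ge\frac{c_1}{2\nu}\vol(W).
\]
A set of $\nu L$ independent uniform points of~$W$ misses a given such~$S$ with probability at most $e^{-c_1L/2}=o(1/|\cS|)$.
Hence some set~$Q_V$ of $\nu L\le ML^2/V$ points meets all of them, and therefore all the required gaps.
A union bound over $V\in\cV$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
Lemmas~\ref{lem:delete} and~\ref{lem:net} give $\Pr(\neg\cE_1)+\Pr(\neg\cE_2)\le(n+1)e^{-mL}$. By Lemma~\ref{lem:F} and~\eqref{eq:m},
\[
-\log\Pr(\neg\cE_3)\ge\frac{t^2}{2n\Lambda^2(\log n)^2}\ge\frac{m^{2r}}{n(\log n)^{O(1)}}\ge\frac{mn^{\xi}}{(\log n)^{O(1)}},
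\]
where the last step uses the lower bound in~\eqref{eq:range}. Since $\ell=O(\log n)$, this proves~\eqref{eq:good}.

For~\eqref{eq:Y}, note that $n^{O(1)}$ cells meet~$K$. So there are $n^{O(\eta m)}=e^{o(m)}$ relevant unions, and each contains on average at most $\eta m\cdot n\sigma^d\le s$ points of~$P$. Using \eqref{eq:chernoff} and~\eqref{eq:paramfacts} we infer
\[
\Pr(Y\ge s)\le e^{o(m)}(2e\eta)^s(n\sigma^d)^s\le\bigl(e^{-\ell}n^{C_0\gamma}\bigr)^s\le e^{-(1-C_0\gamma)s\ell}.\qedhere
\]
\end{proof}

\section{A matching construction: the lower bound}\label{sec:construction}
In this section we make the cluster from Section~\ref{sec:results} precise. It consists of a bounded number of flat grids tangent to a tiny sphere, and most $r$-sets use at most one point from each grid.

\begin{theorem}[Lower bound]\label{thm:construction}
If \eqref{eq:range} holds, then $\Pr(X\ge\mu+t)\ge\exp(-(1+o(1))m\ell)$.
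\end{theorem}
\begin{proof}
Fix a sufficiently small $\eps>0$. We (i)~define small regions for the planted points, (ii)~describe a typical configuration of the other points, (iii)~count holes, and (iv)~estimate the probability.

\smallskip\noindent\emph{(i) The slots.}
Place the origin at an interior point of~$K$ that is close to a supporting hyperplane. Then, for some unit vector~$u_0$ and some $\tau>0$, the set $K^+=\{z\in K:\langle z,u_0\rangle\ge\tau\}$ has volume at least $1-\eps^2$.
Let $g=\lceil r^2/\eps^2\rceil$, and choose distinct unit vectors $u_1,\dots,u_g$ so close to~$u_0$ that $\langle z,u_i\rangle\ge\tau/2$ for all $z\in K^+$.
For $i\ne j$ we have $\langle u_i-u_j,u_i\rangle>0$. So there are constants $\alpha,\beta\in(0,1)$, with $\alpha\le\tau/(4\diam K)$, such that the balls $D(-u_i,\beta)$ are disjoint and
\begin{equation}\label{eq:groups}
\langle y'-y,u_i\rangle\ge\alpha|y'-y|\qquad\text{for all }y\in D(-u_i,\beta),\ y'\in D(-u_j,\beta)\text{ and }i\ne j.
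\end{equation}
Set
\[
w=\bigl\lceil((1+\eps)m/g)^{1/(d-1)}\bigr\rceil,\qquad s=gw^{d-1}=(1+\eps+o(1))m,\qquad b=\frac{\beta}{2dw},\qquad\rho=\frac1{nL}.
\]
In the hyperplane $-u_i+u_i^\perp$ choose $w^{d-1}$ points of a grid of spacing~$b$, all within distance $\beta/2$ of~$-u_i$. Put a ball of radius $\alpha b/4$ around each of them, and multiply these balls by~$\rho$. We call the resulting sets the \emph{slots of group~$i$}.
The $s$ slots are disjoint and lie in $D=D(0,2\rho)\subseteq K\setminus K^+$. They have a common volume~$v$, with
\begin{equation}\label{eq:slot}
nv=\Theta\bigl(n(\rho/w)^d\bigr)=\Theta\bigl(L^{-d}e^{-\ell}\bigr).
\end{equation}
Consider the convex cone $\Gamma_i=\{y:\langle y,u_i\rangle\ge\alpha|y|\}$. Every point~$a$ in a slot of group~$i$ has two properties.
\begin{enumerate}
\item[(S1)] If $y$ lies in~$K^+$ or in a slot of another group, then $y-a\in\Gamma_i\setminus\{0\}$.
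\item[(S2)] If $y$ lies in another slot of group~$i$, then $y-a\notin\Gamma_i$.
\end{enumerate}
Indeed, (S1) follows from~\eqref{eq:groups} and from $\langle y-a,u_i\rangle\ge\tau/2-2\rho\ge\alpha\diam K$ for $y\in K^+$. For~(S2), note that $\langle y-a,u_i\rangle\le\alpha\rho b/2$, whereas $|y-a|>\rho b/2$.

\smallskip\noindent\emph{(ii) The other points.}
Let $P_0=\{x_1,\dots,x_{n-s}\}$. Call a $(d-1)$-set $Z\subseteq P_0\cap K^+$ \emph{free} if no $z\in P_0$ lies in $\conv(D\cup(Z\setminus\{z\}))$. We claim that, with probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item[(G1)] $P_0\cap D=\emptyset$.
\item[(G2)] At least $\mu-\eps t$ holes of~$P_0$ have convex hull disjoint from~$D$.
\item[(G3)] There are at least $(1-2d\eps^2)n^{d-1}/(d-1)!$ free sets.
\end{enumerate}
Property (G1) is likely because $n\rho^d=o(1)$.

For (G2) we compare with the full sample~$P$. By Lemma~\ref{lem:F} and Theorem~\ref{thm:lower}, with probability $1-o(1)$ the set $P$ is thin and has at least $\mu-\eps t/2$ holes, all of them small.
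By Lemma~\ref{lem:degree}, at most $s\Lambda$ of these have a vertex outside~$P_0$.
If $\conv H$ meets~$D$, then $\conv(H\cup\{0\})$ lies in the $2\rho$-neighbourhood of $\conv H$, which by Steiner's formula has volume at most $L/n+O(\rho)\le2L/n$. So at most $\Lambda$ holes meet~$D$.
The remaining holes are also holes of~$P_0$, and $(s+1)\Lambda=\tO(mn^{d-1})=o(t)$.

For (G3), note that $\conv(D\cup(Z\setminus\{z\}))$ lies within distance $2\rho$ of a hyperplane, and does not depend on~$z$. So a given $(d-1)$-set violates the condition on~$z$ with probability $O(n\rho)=o(1)$. By Markov's inequality, with probability $1-o(1)$ only $o(n^{d-1})$ sets do so. Since $|P_0\cap K^+|\ge(1-2\eps^2)n$ with probability $1-o(1)$, the claim follows.

\smallskip\noindent\emph{(iii) Counting holes.}
Suppose that $P_0$ satisfies (G1)--(G3), and that the other $s$ points occupy one slot each. The holes from~(G2) are then holes of~$P$.
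Let $A$ consist of $r$ planted points from distinct groups, and let $Z$ be free. We check that $H=A\cup Z$ is a hole.

Since $Z$ is free, each of its points is a vertex of $\conv H$, and $\conv H$ contains no other point of~$P_0$.
If $a\in A$ belongs to group~$i$, then (S1) shows that $a$ is the unique minimizer of $\langle\cdot,u_i\rangle$ on~$H$, and that $\conv H\subseteq a+\Gamma_i$. So $a$ is a vertex, and by~(S2) no other planted point of group~$i$ lies in $\conv H$.
Finally, if a planted point~$a'$ belongs to a group~$i$ that is not represented in~$A$, then (S1) gives $\langle y,u_i\rangle>\langle a',u_i\rangle$ for all $y\in H$, so $a'\notin\conv H$.

There are $\binom gr w^{(d-1)r}\ge(1-\eps^2)s^r/r!$ choices for~$A$. As $r\ge2$ and $\eps$ is small, the number of these new holes is at least
\[
(1-\eps^2)(1-2d\eps^2)(1+\eps+o(1))^r\,t\ge(1+\eps)t .
\]
Together with (G2) this gives $X\ge\mu+t$.

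\smallskip\noindent\emph{(iv) The probability.}
There are $n(n-1)\cdots(n-s+1)\ge(n/2)^s$ ways to assign distinct indices to the slots.
For each assignment, consider the event that these points fall into their slots and that the other $n-s$ points satisfy (G1)--(G3). It has probability $(1-o(1))v^s$, and by~(G1) these events are disjoint. Using~\eqref{eq:slot} we conclude that
\[
\Pr(X\ge\mu+t)\ge(1-o(1))(nv/2)^s=\exp\bigl(-(1+\eps+o(1))m\ell\bigr).
\]
Since $\eps>0$ was arbitrarily small, the proof is complete.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
Assume~\eqref{eq:range}, and fix $\gamma$ as in Section~\ref{sec:overview}. If $\cE_1,\cE_2,\cE_3$ hold and $X\ge\mu+t$, then Theorem~\ref{thm:det} and~\eqref{eq:m} give a set $R\subseteq P$ with
\begin{equation}\label{eq:final}
|R|\le Y\qquad\text{and}\qquad N_\delta(R)\ge(1-o(1))\,m^r/r! .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
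Since $N_\delta(R)\le|R|^r/r!$, we see that~\eqref{eq:final} implies $Y\ge(1-\gamma)m$. So Theorem~\ref{thm:prob} yields
\[
\Pr(X\ge\mu+t)\le e^{-2m\ell}+e^{-(1-C_0\gamma)(1-\gamma)m\ell}.
\]
As $\gamma$ can be arbitrarily small, this matches the lower bound of Theorem~\ref{thm:construction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $t=\eps\mu$, we have $m=\Theta(n^{1/r})$ by~\eqref{eq:mean}. Since $1/(2r-1)<1/r<1$, assumption~\eqref{eq:range} holds for small~$\xi$. Moreover, $\ell=\bigl(d-1+\frac{d}{(d-1)r}+o(1)\bigr)\log n$, so Theorem~\ref{thm:general} gives~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose $\gamma$ so small that $d\gamma\le\eps$ and $(1-C_0\gamma)(1+\eps/2)\ge1+\eps/4$.
By Theorem~\ref{thm:prob}, the probability that some~$\cE_i$ fails or that $Y\ge(1+\eps/2)m$ is at most $2e^{-(1+\eps/4)m\ell}$. By Theorem~\ref{thm:construction} this is $o(\Pr(X\ge\mu+t))$.
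So, conditioned on $X\ge\mu+t$, with probability $1-o(1)$ there is a set~$R$ which satisfies~\eqref{eq:final} and $|R|\le(1+\eps/2)m$.
Some $a\in R$ then lies in at least
\[
\frac{rN_\delta(R)}{|R|}\ge\frac{1-o(1)}{1+\eps/2}\cdot\frac{m^{r-1}}{(r-1)!}
\]
of the sets counted by~$N_\delta(R)$. All these sets are contained in $D(a,\delta)$, so this ball contains at least $(1-o(1))m/(1+\eps/2)\ge(1-\eps)m$ points of~$P$. Finally, $\delta=n^{-1+d\gamma}\le n^{-1+\eps}$.
\end{proof}

\end{document}
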